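\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cd}{\mathrm{CD}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\leb}{\mathcal{L}^1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Rigidity of Wasserstein contraction via relative entropy]
{Rigidity of Wasserstein contraction via the relative entropy of heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

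\begin{abstract}
We give a short proof of Z.~Li's theorem that an $\rcd$ space splits off a weighted line once the $2$-Wasserstein contraction of its heat flow is sharp at one pair of distinct points.
The contraction estimate follows from Talagrand's inequality for heat kernel measures and the log-Harnack inequality, and we read off the product structure from the case of equality in these two. No earlier splitting or rigidity theorem is used.

The argument works on every $\rcd(K,\infty)$ space and for every $K\in\R$. It also shows that in finite dimension sharp contraction forces $K=0$, as Li conjectured.
\end{abstract}
\maketitle

\section{Introduction}
A lower Ricci curvature bound controls how fast two heat flows can move apart. This was shown for manifolds by von Renesse and Sturm \cite{vRS}, and for metric measure spaces in \cite{AGS14,AGMR}. If $(X,d,\m)$ is an $\rcd(K,\infty)$ space and $\mu^x_t=p_t(x,\cdot)\m$ is the heat flow starting from $\delta_x$, then
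\begin{equation}\label{eq:contraction}
W_2(\mu^x_t,\mu^y_t)\leq e^{-Kt}d(x,y)\qquad\text{for all $x,y\in X$ and $t>0$.}
\end{equation}
Equality holds on the real line with a weight $e^{-V}$, $V''\equiv K$.

Li \cite[Theorem 1.1]{Li} proved that equality at a single pair of distinct points forces the space to contain this line as a factor. His theorem covers $\rcd(K,\infty)$ spaces with $K>0$, $\rcd(K,N)$ spaces with $K\geq0$ and $N<\infty$, and weighted manifolds with $K\in\R$ and ultracontractive heat flow. All of these are $\rcd(K,\infty)$ spaces, so his theorem is contained in the following one.

\begin{theorem}\label{thm:main}
Let $(X,d,\m)$ be an $\rcd(K,\infty)$ space with $K\in\R$. Suppose that equality holds in \eqref{eq:contraction} for some $x\neq y$ and some $t>0$. Then $(X,d,\m)$ is isomorphic to a product
\[
(\R,|\cdot|,e^{-V}\leb)\times(Y,d_Y,\m_Y),\qquad V''\equiv K,
\]
where $(Y,d_Y,\m_Y)$ is an $\rcd(K,\infty)$ space or a single point. The points $x$ and $y$ have the same $Y$-coordinate.
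\end{theorem}

Since negative $K$ is allowed, we also recover \cite[Theorem 1.2]{Li} and confirm the conjecture in \cite[Section 1.1]{Li} for the $2$-Wasserstein contraction.

\begin{corollary}\label{cor:finite}
If, in addition, $(X,d,\m)$ satisfies $\cd(K',N)$ for some $K'\in\R$ and $N<\infty$, then $K=0$.
\end{corollary}

\subsection{Wasserstein contraction and relative entropy}
Let $H$ denote relative entropy and put $v_t\coloneqq2\int_0^te^{-2Ks}\d s$. Talagrand's inequality for $\mu^x_t$ and the log-Harnack inequality insert a middle term into \eqref{eq:contraction}:
\begin{equation}\label{eq:chain}
W_2^2(\mu^x_t,\mu^y_t)\leq 2v_t\,H(\mu^y_t\,|\,\mu^x_t)\leq e^{-2Kt}d^2(x,y).
\end{equation}
We use this chain in two ways. For a sharp pair both inequalities are equalities, and this identifies $v_t\log(\mathrm d\mu^y_t/\mathrm d\mu^x_t)$ with a Kantorovich potential. For an arbitrary pair $w,z$, the outer terms have the same limit as $t\to0$, which gives an entropic form of Varadhan's formula:
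\begin{equation}\label{eq:varadhan}
\lim_{t\searrow0}2v_t\,H(\mu^w_t\,|\,\mu^z_t)=d^2(w,z).
\end{equation}
Integrating the first fact against a third heat kernel and applying \eqref{eq:varadhan} yields Pythagoras' theorem in $X$, and with it the splitting of the distance. The splitting of the measure then comes from the symmetry of the heat kernel.

\subsection{Relation to earlier work}
In the nonsmooth case, Li passes from sharp contraction to a sharp Bakry--\'Emery estimate. He then applies the rigidity theorems of Ambrosio--Bru\'e--Semola \cite{ABS} and Han \cite{Han}, which rest on regular Lagrangian flows and on the splitting techniques of \cite{Gigli,GKKO}. For manifolds he gives a separate proof, differentiating the entropy twice along a Wasserstein geodesic.

The proof below treats all cases together. It involves no Hessians, flows of vector fields, Gaussian heat kernel bounds or local compactness. Its inputs are general properties of the heat flow, listed in Section~\ref{sec:prelim}, none of which concerns a case of equality. The equivalence with sharp gradient estimates \cite[Theorem 1.3]{Li} is neither used nor reproved.

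Several ideas are borrowed. From \cite{Li} we take the observation that Savar\'e's $W_\infty$-contraction makes the Kantorovich potentials of a sharp pair Lipschitz. Bakry, Gentil and Ledoux \cite{BGL15} derived Wasserstein contraction by combining a Harnack-type inequality with a functional inequality for heat kernel measures. Along Ricci flow, Chow and Koirala \cite[Corollary 6.16]{CK} derive it from Talagrand's inequality and a divergence bound, as in \eqref{eq:chain}. The dual form of Talagrand's inequality in Lemma~\ref{lem:equality} is due to Bobkov and G\"otze \cite{BG}. Differences of logarithms of heat kernels also serve as splitting functions in Bamler's work on Ricci flow \cite{Bamler}.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Notations and conventions}
Throughout, $(X,d,\m)$ is an $\rcd(K,\infty)$ space: $(X,d)$ is complete and separable, $\m$ is a locally finite Borel measure with full support, $\cd(K,\infty)$ holds, and the Cheeger energy is quadratic. Then $X$ is a length space, and $\int e^{-cd^2(x_0,\cdot)}\d\m<\infty$ for some $c>0$ and $x_0\in X$ \cite[Remark 4.6 and Theorem 4.24]{Sturm1}. We do not assume that $X$ is geodesic.

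We write $H(\nu\,|\,\mu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\d\nu$, with value $+\infty$ unless $\nu\ll\mu$, and $\ent_\m=H(\cdot\,|\,\m)$. Optimal plans always refer to $W_2$, and products carry the $\ell^2$-distance. Note that $Kv_t=1-e^{-2Kt}$.

\subsection{Optimal plans and Kantorovich potentials}
Let $\mu,\nu\in\p_2(X)$. We need two standard facts.
\begin{enumerate}[(O1)]
\item If $\pi$ is an optimal plan from $\mu$ to $\nu$, there are $\varphi\colon X\to\R\cup\{+\infty\}$ and $\psi\colon X\to\R\cup\{-\infty\}$ with
\begin{equation}\label{eq:admissible}
\psi(w)-\varphi(z)\leq\tfrac12d^2(z,w)\qquad\text{for all }z,w\in X,
\end{equation}
and with equality for $\pi$-a.e.\ $(z,w)$ \cite[Theorem 5.10]{Villani}.
\item If $\mu$ and $\nu$ have finite entropy, some optimal plan is the law of the endpoints of a random minimizing geodesic. Indeed, $\cd(K,\infty)$ provides a $W_2$-geodesic, and this lifts to a measure on geodesics of $X$ \cite{Lisini}.
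\end{enumerate}

\subsection{The heat flow}
The following is proved in \cite{AGS14,AGMR}. For $t>0$ the measure $\mu^x_t\in\p_2(X)$ has finite entropy, and $W_2(\mu^x_t,\delta_x)\to0$ as $t\to0$. The heat flow starting from $\mu\in\p_2(X)$ is $\int\mu^x_t\d\mu(x)$. The operators $P_tf(x)\coloneqq\int f\d\mu^x_t$ form a semigroup on bounded Borel functions and on Lipschitz functions, consistent with $e^{t\Delta}$ on $L^2(\m)$. The measure $\m(\mathrm dz)\mu^z_t(\mathrm dw)$ on $X\times X$ is symmetric.

\begin{theorem}[{\cite[Theorem 6.1]{AGMR}}]\label{thm:EVI}
A complete separable length space with a measure $\m$ of full support, satisfying the above integrability condition, is $\rcd(K,\infty)$ if and only if the following holds. Every $\mu\in\p_2$ is the limit, as $s\to0$, of a locally absolutely continuous curve $(\mu_s)_{s>0}$ in $\p_2$ of measures of finite entropy such that
\begin{equation}\label{eq:EVI}
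\frac{\mathrm d^+}{\mathrm ds}\Big|_{s=r}\frac12W_2^2(\mu_s,\sigma)+\frac K2W_2^2(\mu_r,\sigma)\leq\ent_\m(\sigma)-\ent_\m(\mu_r)
\end{equation}
for all $r>0$ and $\sigma\in\p_2$. In that case $(\mu_s)$ is the heat flow.
\end{theorem}
Here $\mathrm d^+/\mathrm ds$ is the upper right derivative. By lower semicontinuity of the entropy, it makes no difference whether \eqref{eq:EVI} is required for all $r$ or for almost all $r$.

\begin{theorem}[{\cite[Corollary 3.5 and Theorem 4.4]{Savare}}]\label{thm:Savare}
Let $t>0$. Then $|\nabla P_th|\leq e^{-Kt}P_t|\nabla h|$ holds $\m$-a.e.\ for every $h\in W^{1,2}(X)$, where $|\nabla h|$ is the minimal weak upper gradient. For all $x,y\in X$ there is a coupling of $\mu^x_t$ and $\mu^y_t$ concentrated on $\{d\leq e^{-Kt}d(x,y)\}$.
\end{theorem}
In particular, the semigroup
\[
S_t\coloneqq e^{Kt}P_t
\]
maps $1$-Lipschitz functions to $1$-Lipschitz functions.

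\subsection{Two entropy inequalities}
Wang's log-Harnack inequality \cite{Wang} holds on $\rcd(K,\infty)$ spaces by \cite[Lemma 4.6]{AGS15}. It states that
\[
P_th(y)-\log P_t(e^h)(x)\leq \frac{e^{-2Kt}d^2(x,y)}{2v_t}
\]
for all bounded Borel $h$, all $x,y\in X$ and all $t>0$. By the variational formula for relative entropy, the supremum over $h$ gives
\begin{equation}\label{eq:harnack}
2v_t\,H(\mu^y_t\,|\,\mu^x_t)\leq e^{-2Kt}d^2(x,y).
\end{equation}
Thus the measures $\mu^x_t$, $x\in X$, all have the same null sets. Since $\m=\int\mu^x_t\d\m(x)$, these are the null sets of $\m$. We may therefore write $\mu^x_t=p_t(x,\cdot)\m$ for every $x$, where $p_t\colon X\times X\to(0,\infty)$ is Borel and symmetric $\m\otimes\m$-a.e.

The second inequality is classical on manifolds. The usual proof carries over, and we include it in Appendix~\ref{appendix}.

\begin{proposition}\label{prop:talagrand}
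For all $x\in X$, $t>0$ and $\sigma\in\p_2(X)$,
\begin{equation}\label{eq:talagrand}
W_2^2(\mu^x_t,\sigma)\leq2v_t\,H(\sigma\,|\,\mu^x_t).
\end{equation}
\end{proposition}
Together, \eqref{eq:harnack} and \eqref{eq:talagrand} give \eqref{eq:chain}, and hence \eqref{eq:varadhan}.

\section{Sharp Wasserstein contraction and calibrated pairs}
The aim of this section is to construct the function that will be the $\R$-coordinate of the splitting.

\subsection{The case of equality}
\begin{lemma}\label{lem:equality}
Let $z,z'\in X$ and $r>0$, and put $\mu=\mu^z_r$, $\nu=\mu^{z'}_r$. Suppose that $\varphi,\psi$ are Lipschitz, satisfy \eqref{eq:admissible}, and
\[
\int\psi\d\nu-\int\varphi\d\mu=\tfrac12e^{-2Kr}d^2(z,z').
\]
Then $v_r\log\frac{\mathrm d\nu}{\mathrm d\mu}=\psi-\int\varphi\d\mu$ almost everywhere.
\end{lemma}
\begin{proof}
Put $h\coloneqq(\psi-\int\varphi\d\mu)/v_r$, $h_n\coloneqq\min\{h,n\}$, $Z_n\coloneqq\int e^{h_n}\d\mu$ and $\sigma_n\coloneqq Z_n^{-1}e^{h_n}\mu$. By \eqref{eq:admissible} and \eqref{eq:talagrand},
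\[
\int h_n\d\sigma_n\leq\frac{W_2^2(\mu,\sigma_n)}{2v_r}\leq H(\sigma_n\,|\,\mu)=\int h_n\d\sigma_n-\log Z_n.
\]
So $Z_n\leq1$, and $\int e^h\d\mu\leq1$ by monotone convergence. On the other hand, the hypothesis and \eqref{eq:harnack} give $\int h\d\nu\geq H(\nu\,|\,\mu)$. For $\xi\coloneqq h-\log\frac{\mathrm d\nu}{\mathrm d\mu}$ these inequalities read $\int e^\xi\d\nu\leq1$ and $\int\xi\d\nu\geq0$. Hence $\int(e^\xi-1-\xi)\d\nu\leq0$, which forces $\xi=0$ a.e.
\end{proof}

\subsection{Calibrated pairs}
\begin{definition}
A $1$-Lipschitz function $u$ \emph{calibrates} the ordered pair $(z,z')$ if $u(z')-u(z)=d(z,z')$.
\end{definition}

\begin{lemma}\label{lem:start}
If equality holds in \eqref{eq:contraction} for $x\neq y$ and $t>0$, then there is a $1$-Lipschitz function $f$ such that $S_tf$ calibrates $(x,y)$.
\end{lemma}
\begin{proof}
Write $\mu=\mu^x_t$, $\nu=\mu^y_t$ and $\ell=e^{-Kt}d(x,y)=W_2(\mu,\nu)$. The coupling $\pi$ of Theorem~\ref{thm:Savare} has $d\leq\ell$ a.e. It is therefore optimal, and $d=\ell$ holds $\pi$-a.e. Take $\varphi,\psi$ from (O1), and let $\Gamma$ be a set of full $\pi$-measure on which $d=\ell$ and \eqref{eq:admissible} is an equality. Both projections of $\Gamma$ are dense, because $\mu$ and $\nu$ have full support.

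For $(z,w)\in\Gamma$ and $z'\in X$,
\[
\varphi(z)-\varphi(z')\leq\tfrac12d^2(z',w)-\tfrac12\ell^2\leq\ell\,d(z,z')+\tfrac12d^2(z,z').
\]
Since $X$ is a length space, two points of a dense set can be joined by chains in that set with arbitrarily small steps and total length arbitrarily close to their distance. Summing along such chains shows that $\varphi$ is $\ell$-Lipschitz on the first projection of $\Gamma$. In the same way, $\psi$ is $\ell$-Lipschitz on the second. Replace $\varphi$ and $\psi$ by the continuous extensions of these restrictions. Then \eqref{eq:admissible} still holds, with equality on $\Gamma$, so $\int\psi\d\nu-\int\varphi\d\mu=\ell^2/2$.

Lemma~\ref{lem:equality} now applies to $(\varphi,\psi)$ at the points $(x,y)$, and to $(-\psi,-\varphi)$ at $(y,x)$. It gives
\[
\psi-\int\varphi\d\mu=v_t\log\frac{\mathrm d\nu}{\mathrm d\mu}=\varphi-\int\psi\d\nu\qquad\text{a.e.}
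\]
Thus $\varphi=\psi+\ell^2/2$, and $\int\varphi\d\nu-\int\varphi\d\mu=\ell^2$. Take $f\coloneqq\varphi/\ell$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $f$ be $1$-Lipschitz and $r>0$, and suppose that $u=S_rf$ calibrates $(z,z')$. Put $a=d(z,z')$ and $\beta=e^{-Kr}a$.
\begin{enumerate}[\upshape(i)]
\item Every optimal plan from $\mu^z_r$ to $\mu^{z'}_r$ is concentrated on pairs at distance $\beta$ that are calibrated by $f$.
\item Almost everywhere,
\[
v_r\log\frac{p_r(z',\cdot)}{p_r(z,\cdot)}=\beta\big(f-P_rf(z)\big)-\frac{\beta^2}2.
\]
\item For every $w\in X$,
\begin{equation}\label{eq:pythagoras}
d^2(w,z)-d^2(w,z')=2a\big(u(w)-u(z)\big)-a^2.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For an optimal plan $\pi$, \eqref{eq:contraction} gives
\[
\beta=\int\big(f(w')-f(w)\big)\d\pi(w,w')\leq\int d(w,w')\d\pi\leq\Big(\int d^2(w,w')\d\pi\Big)^{1/2}\leq\beta.
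\]
Equality throughout is the claim.

(ii) Apply Lemma~\ref{lem:equality} to $\varphi=\beta f$ and $\psi=\beta f-\beta^2/2$. These satisfy \eqref{eq:admissible} because $\beta d-\beta^2/2\leq d^2/2$.

(iii) Let $0<\varepsilon<r$. Since $u=S_\varepsilon(S_{r-\varepsilon}f)$, we can apply (ii) with $\varepsilon$ and $S_{r-\varepsilon}f$ in place of $r$ and $f$. Integrating against $\mu^w_\varepsilon$ gives
\[
2v_\varepsilon\Big(H(\mu^w_\varepsilon\,|\,\mu^z_\varepsilon)-H(\mu^w_\varepsilon\,|\,\mu^{z'}_\varepsilon)\Big)=e^{-2K\varepsilon}\Big(2a\big(u(w)-u(z)\big)-a^2\Big),
\]
both entropies being finite by \eqref{eq:harnack}. Let $\varepsilon\to0$ and use \eqref{eq:varadhan}.
\end{proof}

\subsection{The coordinate function}
\begin{proposition}\label{prop:coordinate}
If equality holds in \eqref{eq:contraction} for $x\neq y$ and $t>0$, then there are a $1$-Lipschitz function $u$ calibrating $(x,y)$ and constants $c_r$ such that
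\begin{equation}\label{eq:eigen}
P_ru=e^{-Kr}u+c_r\qquad\text{for all }r>0.
\end{equation}
\end{proposition}
\begin{proof}
Take $f$ from Lemma~\ref{lem:start}. For $0<s<t$, put $f_s\coloneqq S_{t-s}f$ and $\ell_s\coloneqq e^{-Ks}d(x,y)$, and let $\pi_s$ be an optimal plan from $\mu^x_s$ to $\mu^y_s$. Since $S_sf_s=S_tf$ calibrates $(x,y)$, Lemma~\ref{lem:key}(i) shows that $\pi_s$-a.e.\ pair has distance $\ell_s$ and is calibrated by $f_s$.

We claim that the functions $f_s$ differ from each other by constants. Fix $0<s<s+2r<t$. Draw $(z,z')$ from $\pi_s$ and, independently, $(w,w')$ from $\pi_{s+r}$, and consider
\[
R\coloneqq v_r\log\frac{p_r(z',w')\,p_r(z,w)}{p_r(z',w)\,p_r(z,w')}.
\]
Each of the four pairs appearing in $R$ has a law absolutely continuous with respect to $\m\otimes\m$. So Lemma~\ref{lem:key}(ii) and the symmetry of $p_r$ may be used at these points almost surely.

The pair $(z,z')$ is calibrated by $f_s=S_rf_{s+r}$, whence
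\[
R=\ell_{s+r}\big(f_{s+r}(w')-f_{s+r}(w)\big)=\ell_{s+r}^2.
\]
The pair $(w,w')$ is calibrated by $f_{s+r}=S_rf_{s+2r}$, whence, by the symmetry of $p_r$,
\[
R=\ell_{s+2r}\big(f_{s+2r}(z')-f_{s+2r}(z)\big).
\]
As $\ell_{s+r}^2=\ell_s\ell_{s+2r}$, it follows that $f_{s+2r}$ also calibrates $(z,z')$ almost surely. For one such pair, \eqref{eq:pythagoras} holds with $a=\ell_s>0$ for both $f_s$ and $f_{s+2r}$. That identity determines the function up to a constant, which proves the claim.

Set $u\coloneqq f_{t/2}$. Then $S_ru-u=f_{t/2-r}-f_{t/2}$ is constant for $r<t/2$. By the semigroup property $S_ru-u$ is constant for all $r>0$, which is \eqref{eq:eigen}. In particular, $u$ differs by a constant from $S_{t/2}u=S_tf$, so it calibrates $(x,y)$.
\end{proof}

\section{Rigidity of Wasserstein contraction}
\subsection{Proof of Theorem~\ref{thm:main}}
Let $u$ be given by Proposition~\ref{prop:coordinate}. We have $u=S_r(u-c_r)$ for every $r>0$, and constants do not affect the conclusions of Lemma~\ref{lem:key}. Hence these conclusions hold with $f=u$, for every $r>0$ and every pair calibrated by $u$.
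\medskip

\noindent\textbf{Part 1}: the distance splits.

Define
\[
D(z,w)\coloneqq d^2(z,w)-\big(u(z)-u(w)\big)^2\geq0,
\]
and write $z\sim z'$ if $D(z,z')=0$, that is, if $u$ calibrates $(z,z')$ or $(z',z)$. Identity \eqref{eq:pythagoras} says precisely that
\[
z\sim z'\quad\Longrightarrow\quad D(z,\cdot)=D(z',\cdot).
\]
So $\sim$ is an equivalence relation, and $u$ is injective on each class. For $a\in\R$, let $F_az$ be the point equivalent to $z$ with $u(F_az)=u(z)+a$, and let $X_a$ be the set of $z$ for which this point exists. Then
\begin{equation}\label{eq:distance}
d^2(F_az,F_bw)=D(z,w)+\big(u(z)+a-u(w)-b\big)^2,\qquad z\in X_a,\ w\in X_b.
\end{equation}
In particular $F_a$ preserves distances, and so $X_a$ is closed by completeness.

By (O2) there is a random geodesic whose endpoints form an optimal plan from $\mu^x_t$ to $\mu^y_t$. By Lemma~\ref{lem:key}(i), it almost surely has length $\ell=e^{-Kt}d(x,y)>0$ and endpoints calibrated by $u$. The $1$-Lipschitz function $u$ then increases at unit rate along it. Thus, for $0\leq a\leq\ell$, its initial point lies in $X_a$ and its final point lies in $X_{-a}$. The closed sets $X_{\pm a}$ therefore have full measure, and so they equal $X$. Composing these maps shows that $X_a=X$ for all $a\in\R$.

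Let $Y\coloneqq\{u=0\}$, and let $d_Y$ be the restriction of $d$. The map $(a,\zeta)\mapsto F_a\zeta$ from $\R\times Y$ to $X$ is onto, and it is an isometry by \eqref{eq:distance}. We identify $X$ with $\R\times Y$ from now on. Then $u(a,\zeta)=a$, the maps $F_a$ are the translations of the first factor, and $x\sim y$ means that $x$ and $y$ have the same $Y$-coordinate.
\medskip

\noindent\textbf{Part 2}: the heat kernel splits.

Fix $r>0$, abbreviate $\theta=e^{-Kr}$, $c=c_r$, $v=v_r$, and let
\[
g_r(a,b)\coloneqq(2\pi v)^{-1/2}\exp\Big(-\frac{(b-\theta a-c)^2}{2v}\Big).
\]
Take $z=(a,\zeta)$ and $z'=(a',\zeta)$ with $a<a'$, and put $\beta=\theta(a'-a)$. By \eqref{eq:eigen}, parts (i) and (ii) of Lemma~\ref{lem:key} become
\[
\mu^{z'}_r=(F_\beta)_\#\mu^z_r\qquad\text{and}\qquad\mu^{z'}_r=\frac{g_r(a',u)}{g_r(a,u)}\,\mu^z_r.
\]
By the second identity, the measure $\lambda^\zeta\coloneqq g_r(a,u)^{-1}\mu^{(a,\zeta)}_r$ does not depend on $a$. Since $g_r(a',b+\beta)=g_r(a,b)$, the first identity shows that $\lambda^\zeta$ is invariant under $F_\beta$, and $\beta>0$ is arbitrary. For each Borel set $B\subset Y$, the measure $A\mapsto\lambda^\zeta(A\times B)$ on $\R$ is thus locally finite and translation invariant, hence a multiple of $\leb$. We conclude that
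\begin{equation}\label{eq:kernel}
\mu^{(a,\zeta)}_r=\big(g_r(a,\cdot)\leb\big)\otimes q^\zeta_r,
\end{equation}
where the probability measure $q^\zeta_r$ is the $Y$-marginal of $\mu^{(0,\zeta)}_r$.
\medskip

\noindent\textbf{Part 3}: the measure splits.

Keep $r$ fixed and set $V(a)\coloneqq\frac K2a^2-\frac{(1+\theta)c}{v}\,a$. Using $Kv=1-\theta^2$, we find
\[
V(a)+\frac{(b-\theta a-c)^2}{2v}=\frac{a^2+b^2-2\theta ab-2c(a+b)+c^2}{2v},
\]
so $e^{-V(a)}g_r(a,b)$ is symmetric in $(a,b)$. Divide the symmetric measure $\m(\mathrm dz)\mu^z_r(\mathrm dw)$ by this function, where $z=(a,\zeta)$ and $w=(b,\zeta')$. By \eqref{eq:kernel}, the result is
\[
\tilde\m(\mathrm da,\mathrm d\zeta)\,\leb(\mathrm db)\,q^\zeta_r(\mathrm d\zeta'),\qquad\text{where }\tilde\m\coloneqq e^{V(u)}\m,
\]
and this measure is again symmetric in $(z,w)$. Evaluate it on $(A\times B)\times([0,1]\times Y)$ and on the transposed set. This gives
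\[
\tilde\m(A\times B)=\leb(A)\,\m_Y(B),\qquad\m_Y(B)\coloneqq\int_{[0,1]\times Y}q^\zeta_r(B)\,\tilde\m(\mathrm da,\mathrm d\zeta),
\]
for all Borel sets $A\subset\R$ and $B\subset Y$. Hence $\m=(e^{-V}\leb)\otimes\m_Y$, with $V''\equiv K$.
\medskip

\noindent\textbf{Part 4}: the factor $Y$ satisfies $\rcd(K,\infty)$.

As a factor of $X$, the space $(Y,d_Y,\m_Y)$ is a complete separable length space, and its measure has full support and satisfies the integrability condition. Let $\nu\in\p_2(Y)$. By \eqref{eq:kernel}, the heat flow on $X$ starting from $\delta_0\otimes\nu$ is $\gamma_s\otimes\nu_s$, where $\gamma_s=g_s(0,\cdot)\leb$ and $\nu_s=\int q^\zeta_s\d\nu(\zeta)$. Being its $Y$-marginal, $(\nu_s)$ is locally absolutely continuous and tends to $\nu$ as $s\to0$.

Both $W_2^2$ and the entropy are additive on product measures, and $\gamma_s$ has finite entropy. Given $r>0$ and $\sigma\in\p_2(Y)$, apply \eqref{eq:EVI} on $X$ at time $r$ with the test measure $\gamma_r\otimes\sigma$. The entropy of $\gamma_r$ cancels, and
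\[
W_2^2(\nu_s,\sigma)\leq W_2^2(\gamma_s\otimes\nu_s,\gamma_r\otimes\sigma),\qquad\text{with equality at }s=r.
\]
So $(\nu_s)$ satisfies \eqref{eq:EVI} on $Y$, and Theorem~\ref{thm:EVI} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}
By the Bishop--Gromov inequality \cite[Theorem 2.3]{Sturm2}, the ratio $\m(B(z,4))/\m(B(z,1))$ is bounded uniformly in $z$. For $z=(a,\zeta)$ we have
\[
B(z,1)\subset[a-1,a+1]\times B_Y(\zeta,1),\qquad B(z,4)\supset[a+2,a+3]\times B_Y(\zeta,1).
\]
Hence $\int_{a+2}^{a+3}e^{-V}\d\leb\big/\int_{a-1}^{a+1}e^{-V}\d\leb$ is bounded in $a\in\R$. If $K\neq0$, this ratio tends to infinity as $Ka\to-\infty$. Therefore $K=0$. \qed

\appendix
\section{Proof of Talagrand's inequality for heat kernels}\label{appendix}
\begin{proof}[Proof of Proposition~\ref{prop:talagrand}]
We use the Otto--Villani theorem \cite{OV}, which was proved for arbitrary complete separable metric spaces in \cite{GL}. It states the following. Let $\mu$ be a probability measure and $v>0$, and suppose that
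\begin{equation}\label{eq:LSI}
\int h\log h\d\mu-\int h\d\mu\,\log\int h\d\mu\leq\frac v2\int_{\{h>0\}}\frac{(\operatorname{lip}h)^2}h\d\mu
\end{equation}
for all Lipschitz $h\geq0$, where $\operatorname{lip}h$ is the local Lipschitz constant. Then $W_2^2(\mu,\cdot)\leq2vH(\cdot\,|\,\mu)$. We verify \eqref{eq:LSI} for $\mu=\mu^x_t$ and $v=v_t$ by the standard semigroup interpolation, cf.\ \cite[Theorem 5.5.2]{BGL14}.

Assume first that $h$ has bounded support. Fix $\varepsilon>0$, and define $\omega$ on $[0,\infty)$ by $\omega(0)=\omega'(0)=0$ and $\omega''(a)=1/(a+\varepsilon)$. Let $0\leq\chi\in L^2\cap L^\infty(\m)$, and put $h_s\coloneqq P_{t-s}h$ and $G(s)\coloneqq\int\omega(h_s)P_s\chi\d\m$. Then $G$ is continuous on $[0,t]$ and $C^1$ on $(0,t)$. Integration by parts gives
\begin{align*}
G'(s)&=\int\big(\omega(h_s)\Delta P_s\chi-\omega'(h_s)\,\Delta h_s\,P_s\chi\big)\d\m=\int\frac{|\nabla h_s|^2}{h_s+\varepsilon}\,P_s\chi\d\m\\
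&\leq e^{-2K(t-s)}\int P_{t-s}\Big(\frac{|\nabla h|^2}{h+\varepsilon}\Big)P_s\chi\d\m=e^{-2K(t-s)}\int P_t\Big(\frac{|\nabla h|^2}{h+\varepsilon}\Big)\chi\d\m,
\end{align*}
where the inequality follows from Theorem~\ref{thm:Savare} and the Cauchy--Schwarz inequality for $P_{t-s}$. Integrating in $s$ and varying $\chi$, we obtain
\[
P_t\big(\omega(h)\big)-\omega(P_th)\leq\frac{v_t}2\,P_t\Big(\frac{|\nabla h|^2}{h+\varepsilon}\Big)\qquad\m\text{-a.e.}
\]
By \eqref{eq:harnack} and Pinsker's inequality, $P_t$ maps bounded Borel functions to continuous functions. So this inequality holds at every point $x$. Its left side at $x$ is the left side of \eqref{eq:LSI} for $h+\varepsilon$, since $\omega(a)$ differs from $(a+\varepsilon)\log(a+\varepsilon)$ by an affine function. Moreover $|\nabla h|\leq\operatorname{lip}h$ a.e., and $|\nabla h|=0$ a.e.\ on $\{h=0\}$. Letting $\varepsilon\to0$ gives \eqref{eq:LSI}.

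For a general Lipschitz $h\geq0$ we may assume that the right side of \eqref{eq:LSI} is finite. Apply the previous case to $h\chi_n^2$, where $\chi_n\coloneqq\max\{0,1-\operatorname{dist}(\cdot,B(x,n))\}$. On $\{h\chi_n^2>0\}$ we have
\[
\frac{\operatorname{lip}(h\chi_n^2)^2}{h\chi_n^2}\leq\Big(\frac{\operatorname{lip}h}{\sqrt h}+2\sqrt h\,\operatorname{lip}\chi_n\Big)^2.
\]
Since $\mu^x_t\in\p_2(X)$, dominated convergence as $n\to\infty$ concludes the proof.
\end{proof}

\end{document}
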